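\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\kk}{\mathbf k}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\cMot}{\overline{\Mot}}
\newcommand{\Symm}{\mathfrak S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Conn}{\mathcal Conn}
\newcommand{\cPic}{\mathcal Pic}
\newcommand{\Fl}{\mathcal Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
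\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Motivic classes of Higgs bundles by counting flags]{Motivic classes of Higgs bundles and of connections by a direct count of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Fedorov, A.~Soibelman and Y.~Soibelman: the formula for the motivic class of the stack of semistable Higgs bundles on a curve, and the equality of this class in degree zero with the class of the stack of bundles with connections. The Hall algebra calculation in the original proof is replaced by inclusion--exclusion over chains of subbundles of positive degree. Incomplete chains drop out for a formal reason, and complete chains give the summands of Schiffmann's formula one by one.
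\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $X$ is a smooth projective geometrically connected curve of genus $g$ over a field $\kk$ of characteristic zero. Fedorov, A.~Soibelman and Y.~Soibelman~\cite{FSS1} found the motivic class of the stack of semistable Higgs bundles on $X$ in every rank and degree. They also proved that in degree zero it is the class of the stack of bundles with connections. Their formula lifts the point counts of Schiffmann~\cite{Sch} and Mozgovoy--Schiffmann~\cite{MS}. We reprove both theorems, under the original hypotheses and in the original rings, without using any result of these three papers.

The hard step is to count flags in bundles that have no subbundle of positive degree. In~\cite{Sch,FSS1} this is done in the Hall algebra of coherent sheaves. We instead remove the condition on the bundle by inclusion--exclusion, after which a flag can be built one line bundle at a time. The resulting terms are annihilated by binomials and can be discarded, except for $n!$ of them in rank $n$. These are the $n!$ summands of the answer.

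\subsection{Rings of motivic classes}
Our stacks are Artin stacks with affine stabilizers, and those whose classes we take are of finite type. Let $\Mot(\kk)$ be their Grothendieck ring and $\bL=[\A^1]$. Thus classes are additive over stratifications, and a vector bundle of rank $m$ over $\cY$ has class $\bL^m[\cY]$. This ring is obtained from the Grothendieck ring of varieties by inverting $\bL$ and all $\bL^i-1$, $i>0$ \cite[Thm.~1.2]{Eke}. We write $\cMot(\kk)$ for the completion in which classes of stacks tend to zero as their dimensions tend to $-\infty$.

\subsection{Higgs bundles and connections}
A Higgs bundle is a vector bundle $E$ with an $\cO_X$-linear map $E\to E\otimes\Omega_X$. It is semistable if no invariant subbundle has slope larger than $\mu(E)=\deg E/\rk E$. Let $\cM^{ss}_{r,d}$ be the stack of semistable Higgs bundles of rank $r>0$ and degree $d$, and $\Conn_r$ the stack of rank $r$ bundles with a connection.

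\begin{theorem}[{\cite[Thm.~1.2.1]{FSS1}}]\label{th:conn}
In $\Mot(\kk)$ one has $[\Conn_r]=[\cM^{ss}_{r,0}]$.
\end{theorem}

The proof is in Section~\ref{s:conn}.

\subsection{The explicit formula}\label{s:formula}
In the remaining statements $X$ is assumed to carry a divisor of degree one.

\subsubsection{Zeta-functions}
For a quasi-projective variety $Y$ with symmetric powers $Y^{(i)}$, put $\zeta_Y(z)=\sum_i[Y^{(i)}]z^i$. This extends to a continuous homomorphism $A\mapsto\zeta_A$ from $\cMot(\kk)$ to $1+z\cMot(\kk)[[z]]$ with $\zeta_{\bL A}(z)=\zeta_A(\bL z)$. For a series without constant term in any number of variables, set $\Exp(\sum A_\gamma x^\gamma)=\prod\zeta_{A_\gamma}(x^\gamma)$. The inverse of $\Exp$ is denoted by $\Log$.

Write $\zeta=\zeta_X$. By~\cite[Thm.~1.1.9]{Kap}, $P_X(z)=(1-z)(1-\bL z)\zeta(z)$ is a polynomial, and $\tilde\zeta(z)=z^{1-g}\zeta(z)$ is invariant under $z\mapsto1/(\bL z)$. For dimension reasons both $\zeta(z)$ and $\zeta(z)^{-1}$ converge at $z=\bL^{-m}$ when $m\ge2$. We put $\zeta^*(\bL^{-1})=P_X(\bL^{-1})/(1-\bL^{-1})$, and $\zeta^*=\zeta$ at all other arguments below.

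\subsubsection{Schiffmann's rational function}
Set
\[
\kappa(u)=\frac{\tilde\zeta(u)}{\tilde\zeta(1/u)}=\bL^{1-g}\frac{\zeta(u)}{\zeta(\bL^{-1}u)}
=\bL^{1-g}\frac{P_X(u)\,(1-\bL^{-1}u)}{P_X(\bL^{-1}u)\,(1-\bL u)}
\]
and
\begin{equation}\label{eq:Lambda}
\Lambda(y_1,\dots,y_n)=\sum_{\sigma\in\Symm_n}
\frac{\prod_{a<b,\ \sigma^{-1}(a)>\sigma^{-1}(b)}\kappa(y_a/y_b)}
{(1-y_{\sigma(n)})\prod_{q<n}(1-\bL y_{\sigma(q)}/y_{\sigma(q+1)})}.
\end{equation}
This is the function $L^{mot}(z_n,\dots,z_1)$ of~\cite[Sect.~1.3.2]{FSS1}, with $y_j=z_{n+1-j}$ and the common factors $\tilde\zeta$ cancelled. No binomial $1-\bL y_a/y_b$ occurs twice in the denominator of one summand. Hence, with
\[
Q=\prod_j(1-y_j)\prod_{a\ne b}(1-\bL y_a/y_b)\prod_{a<b}P_X(\bL^{-1}y_a/y_b),
\]
the product $P=Q\Lambda$ is a Laurent polynomial.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ be a partition, $\lambda'$ its conjugate, and $\langle\lambda,\lambda\rangle=\sum_i(\lambda'_i)^2$. The box $s$ in row $j$ and column $i$ has arm $a(s)=\lambda_j-i$ and leg $l(s)=\lambda'_i-j$. Put $\Pi_\lambda=\prod_{j:\,\lambda_j=\lambda_{j+1}}(1-\bL y_j/y_{j+1})$ and
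\[
J_\lambda(z)=\prod_{s\in\lambda}\zeta^*(\bL^{-1-l(s)}z^{a(s)}),\qquad
H_\lambda(z)=\left.\frac{P}{Q/\Pi_\lambda}\right|_{y_j=\bL^{j-n}z^{\lambda_j}}.
\]
The substitution turns every factor of $Q/\Pi_\lambda$ into a unit of $\cMot(\kk)((z))$. So $H_\lambda$ is the specialization of $\Pi_\lambda\Lambda$, which is how the iterated residue $H^{mot}_\lambda$ is defined in~\cite[Rem.~1.3.2]{FSS1}. For the empty partition $J_\lambda=H_\lambda=1$.

Define $B_{r,d}$ and $H_{r,d}$, for $r>0$ and $d\ge0$, by
\begin{gather*}
\sum_{r,d}B_{r,d}w^rz^d=\bL\Log\Bigl(\sum_\lambda\bL^{(g-1)\langle\lambda,\lambda\rangle}J_\lambda(z)H_\lambda(z)w^{|\lambda|}\Bigr),\\
1+\sum_{d/r=\tau}\bL^{(1-g)r^2}H_{r,d}w^rz^d=\Exp\Bigl(\sum_{d/r=\tau}B_{r,d}w^rz^d\Bigr)\qquad(\tau\in\mathbb Q_{\ge0}).
\end{gather*}
Finally, let $\nu_r=(r-1)\max(g-1,0)$.

\begin{theorem}[{\cite[Thm.~1.3.3]{FSS1}}]\label{th:main}
The following hold in $\cMot(\kk)$.

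(i) $H_{r,d}=H_{r,d+r}$ whenever $d\ge r\nu_r$.

(ii) $[\cM^{ss}_{r,d}]=H_{r,d+er}$ for all integers $d,e$ with $e\ge\nu_r-d/r$.
\end{theorem}

These ranges contain those of~\cite{FSS1}. The maximum in $\nu_r$ matters only for $g=0$, where it keeps the second index of $H$ nonnegative. The proof is completed in Section~\ref{s:end}.

\subsection{Nilpotent endomorphisms}
Call a vector bundle \emph{nonpositive} if it has no subbundle of positive degree. This property passes to subsheaves and to extensions. Nonpositive bundles of given rank and degree form a stack of finite type (see~\cite[Thm.~3.3.7]{HL}). Let $\cE_{r,d}$ be the stack of nonpositive bundles of rank $r$ and degree $-d$ with an endomorphism, and $\cE^{nilp}_{r,d}$ the locus where the endomorphism is nilpotent. Put
\[
F=\sum_{r,d\ge0}[\cE_{r,d}]w^rz^d,\qquad F^{nilp}=\sum_{r,d\ge0}[\cE^{nilp}_{r,d}]w^rz^d.
\]
Most of the work goes into the next statement, which is~\cite[Thm.~1.4.1]{FSS1} after dualizing the bundles.

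\begin{theorem}\label{th:nilp}
In $\cMot(\kk)[[z,w]]$ one has
\[
F^{nilp}=\sum_\lambda\bL^{(g-1)\langle\lambda,\lambda\rangle}J_\lambda(z)H_\lambda(z)w^{|\lambda|}.
\]
\end{theorem}

\subsection{Relation with earlier work}
The proof of Theorem~\ref{th:nilp} in~\cite{FSS1} follows~\cite{Sch}. It uses the Hall algebra of coherent sheaves, a coproduct, a motivic form of Green's theorem, commutation relations with torsion sheaves, and a motivic form of Harder's theorem~\cite{Har} on residues of Eisenstein series. Formula~\eqref{eq:Lambda} is verified there by induction. To our knowledge this has remained the only proof. Mellit's transformation of the answer~\cite{Mel1} and the parabolic versions~\cite{Mel2,FSS2} take the nilpotent count as an input, and Li~\cite{Li} carries the formulas of~\cite{FSS1} over to arbitrary characteristic.

Here the Hall algebra is replaced by an involution (Lemma~\ref{lm:incl}) and a calculation in local coordinates (Lemma~\ref{lm:step}). There are two further simplifications. In place of Harder's theorem we need only one identity between finite sums, namely~\eqref{eq:sections}. It comes from counting line subsheaves, an idea taken from~\cite[Sect.~4.5]{FSS1}. We apply it with determinants fixed, which avoids the division by the class of the Jacobian in~\cite[Prop.~5.5.3(vi)]{FSS1}. Also, \cite{MS,FSS1} use a Harder--Narasimhan theory for an auxiliary notion of semistability, relative to the truncated category of bundles. We use only the ordinary filtration, cut at one slope (Proposition~\ref{pr:higgs}).

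Other ideas are borrowed as follows. The outline of Section~\ref{s:endo}, including Lemma~\ref{lm:gap}, is that of~\cite{Sch,MS,FSS1}. Lemma~\ref{lm:chain} is a version for kernels of the Jordan stratification in~\cite[Sect.~3]{Sch}, and Lemma~\ref{lm:hermite} is the decomposition of Quot schemes known from~\cite{Bif} and~\cite[Prop.~3.6]{GPHS}. Our inclusion--exclusion is a variant of Arthur's truncation~\cite{Art}, and Lemma~\ref{lm:step} is a geometric form of the constant term formula for Eisenstein series. The disappearance of incomplete chains is modelled on the calculation of truncated periods by Jacquet, Lapid and Rogawski~\cite{JLR}. Discarding series annihilated by a binomial is the device used in proofs of Brion's formula for polytopes~\cite{Bri,Law}. Closest in outline to Sections~\ref{s:flags} and~\ref{s:proofs} is Chaudouard's work over number fields~\cite{Cha1,Cha2}. He factors truncated nilpotent orbital integrals into zeta-functions and truncated integrals of Eisenstein series, and obtains the latter from the Borel case.

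\subsection{Plan of the paper}
Section~\ref{s:tools} contains two counting lemmas. In Section~\ref{s:endo} we express the classes of Higgs bundles and of connections through $F$, and $F$ through $F^{nilp}$. Flags in nonpositive bundles are counted in Section~\ref{s:flags}. Theorems~\ref{th:nilp} and~\ref{th:main} are deduced in Section~\ref{s:proofs}.

\section{Fibers and extensions}\label{s:tools}
From now on $K$ is an arbitrary extension of $\kk$, and sheaves live on $X_K$. Constructible subsets of stacks have classes by additivity. Operations such as kernel, intersection and saturation define morphisms of stacks after a stratification, which we leave implicit.

\subsection{Computing classes fiberwise}
The following principle is standard (cf.~\cite[Sect.~2.6]{FSS1}). We use it whenever we count objects by making successive choices.

\begin{lemma}\label{lm:fiber}
(i) Let $\cY_i\to\cZ$ be finitely many morphisms of stacks of finite type, and let $c_i\in\Mot(\kk)$. If $\sum c_i[(\cY_i)_\xi]=0$ in $\Mot(K)$ for all $K$ and all $\xi\in\cZ(K)$, then $\sum c_i[\cY_i]=0$. In particular, if all fibers of $\cY\to\cZ$ have class $c\in\Mot(\kk)$, then $[\cY]=c[\cZ]$.

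(ii) If $\cY\to\cZ$ is an equivalence on points over every algebraically closed field, then $[\cY]=[\cZ]$.
\end{lemma}

\begin{proof}
(i) Every stack is stratified by quotients $Y/\GL_m$ of varieties~\cite[Props.~3.5.6, 3.5.9]{Kre}, and pullback along $Y\to Y/\GL_m$ multiplies classes by the unit $[\GL_m]$. Clearing denominators, we may assume that $\cZ$ is an integral variety, the $\cY_i$ are varieties and the $c_i$ are integers. After multiplication by some $[\GL_m]$, the relation at the generic point follows from finitely many isomorphisms and scissor relations between varieties. These spread out over a dense open subset of $\cZ$, and we finish by Noetherian induction.

(ii) The fiber over a $K$-point is an algebraic space with one geometric point. In characteristic zero its reduction is $\Spec K$, so (i) applies.
\end{proof}

\subsection{Prolonging extensions}
For coherent sheaves $M$ and $W$, Riemann--Roch gives
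\begin{align*}
\chi(M,W)&:=\dim\Hom(M,W)-\dim\Ext^1(M,W)\\
&\phantom{:}=(1-g)\rk M\rk W+\rk M\deg W-\rk W\deg M.
\end{align*}
Let $I\subset M$ be a subsheaf. A \emph{prolongation} to $M$ of an extension $0\to W\to U\to I\to0$ is an extension of $M$ by $W$ whose restriction to $I$ is identified with $U$.

\begin{lemma}\label{lm:ext}
The stack of prolongations has class $\bL^{-\chi(M/I,W)}$. In particular, the stack of all extensions of $M$ by $W$ has class $\bL^{-\chi(M,W)}$.
\end{lemma}

\begin{proof}
Since $\Ext^2$ vanishes on a curve, a prolongation exists. Taking the Baer difference with it, we identify prolongations with extensions of $M$ by $W$ equipped with a splitting over $I$, that is, with extensions of $M/I$ by $W$. These form the quotient of $\Ext^1(M/I,W)$ by the trivial action of the vector group $\Hom(M/I,W)$.
\end{proof}

\section{Higgs bundles, connections, and bundles with endomorphisms}\label{s:endo}
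In this section we prove Theorem~\ref{th:conn} and prepare the reduction of Theorem~\ref{th:main} to Theorem~\ref{th:nilp}. No divisor of degree one is needed, and the completed ring appears only in Section~\ref{s:jordan}. The link between the three kinds of objects is the formula
\begin{equation}\label{eq:serre}
\dim\Hom(E,E\otimes\Omega_X)=(g-1)(\rk E)^2+\dim\End E,
\end{equation}
which follows from Serre duality and Riemann--Roch.

\subsection{Slopes}\label{s:slopes}
Every series $G\in1+w\Mot(\kk)[[z,w]]$ is uniquely a product of \emph{slope factors}
\[
G_\tau=1+\sum_{r>0,\ d/r=\tau}G_{r,d}w^rz^d,\qquad\tau\in\mathbb Q_{\ge0}.
\]
Indeed, the coefficient of $w^rz^d$ in $\prod_\tau G_\tau$ is $G_{r,d}$ plus a polynomial in the $G_{r',d'}$ with $r'<r$. The same argument works modulo a power of $w$, and over $\cMot(\kk)$. It also shows that if $G-1$ involves only monomials with $d<\nu r$, then $G_\tau=1$ for $\tau\ge\nu$. We write $F_{r,d}$ for the coefficients of the slope factors of $F$.

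Borrowing a term from~\cite{FSS1}, we call a bundle \emph{isoslopy} if all its indecomposable summands over $\overline K$ have the same slope.

\begin{lemma}\label{lm:gap}
Let $E$ be a bundle of rank $r$ that is isoslopy or underlies a semistable Higgs bundle. If $\mu(E)\le-\nu_r$, then $E$ is nonpositive.
\end{lemma}

\begin{proof}
Suppose that two consecutive Harder--Narasimhan slopes of $E$ differ by more than $2g-2$, and let $E'$ be the step of the filtration between them. Then $\Hom(E',(E/E')\otimes\Omega_X)=0$. So $E'$ is preserved by every Higgs field and, by Serre duality, is a direct summand. As $\mu(E')>\mu(E)$, this contradicts either hypothesis.

Now list the slopes with multiplicities as $\mu_1\ge\dots\ge\mu_r$. We have shown that $\mu_j\ge\mu_1-2(j-1)\max(g-1,0)$. Averaging over $j$ gives $\mu_1\le\mu(E)+\nu_r\le0$.
\end{proof}

Twisting by a line bundle of very negative degree, we see that both kinds of bundles form bounded families in each rank and degree.

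\subsection{Semistable Higgs bundles}

\begin{proposition}\label{pr:higgs}
If $d\ge r\nu_r$, then $[\cM^{ss}_{r,-d}]=\bL^{(g-1)r^2}F_{r,d}$ in $\Mot(\kk)$.
\end{proposition}

\begin{proof}
Give a Higgs bundle of rank $s$ and degree $-e$ the weight $\bL^{(1-g)s^2}w^sz^e$. By~\eqref{eq:serre}, $F$ is the weighted generating series of Higgs bundles whose underlying bundle is nonpositive.

Let $E'$ and $E''$ be Higgs bundles with no nonzero Higgs morphism $E'\to E''$. We count the Higgs extensions $0\to E'\to E\to E''\to0$. Put $\cH=\mathcal Hom(E'',E')$, and let $\partial:H^1(\cH)\to H^1(\cH\otimes\Omega_X)$ be the commutator with the Higgs fields. An extension of bundles carries a compatible Higgs field exactly when its class lies in $\Ker\partial$, and these fields then form an affine space over $H^0(\cH\otimes\Omega_X)$. The cokernel of $\partial$ is Serre dual to the space of Higgs morphisms $E'\to E''$, so $\partial$ is onto. Taking the automorphisms $H^0(\cH)$ into account, we find that the Higgs extensions have class
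\[
\bL^{\chi(\cH\otimes\Omega_X)-\chi(\cH)}=\bL^{(2g-2)\rk E'\rk E''}.
\]
This class times the weight of $E$ is the product of the weights of $E'$ and $E''$.

Now let $E$ be a Higgs bundle of rank at most $r$, with its Harder--Narasimhan filtration as a Higgs bundle. Let $S\subset E$ be the step collecting the slopes greater than $-\nu_r$. The semistable factors of $E/S$ are nonpositive by Lemma~\ref{lm:gap}, so $E$ is nonpositive if and only if $S$ is. Adding these factors to $S$ one at a time, in order of decreasing slope, we obtain
\[
F\equiv G\cdot\prod_{\tau\ge\nu_r}\Bigl(1+\sum_{e/s=\tau}\bL^{(1-g)s^2}[\cM^{ss}_{s,-e}]w^sz^e\Bigr)\pmod{w^{r+1}},
\]
where $G$ is the series of the possible $S$. All monomials $w^sz^e$ of $G-1$ satisfy $e<\nu_rs$. It remains to compare the factors of slope $d/r$.
\end{proof}

\subsection{Connections and the proof of Theorem~\ref{th:conn}}\label{s:conn}
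Let $\cE^{iso}_{r,d}\subset\cE_{r,d}$ be the locus where the bundle is isoslopy. It is constructible, because the other nonpositive bundles form the images of finitely many direct sum morphisms.

\begin{proposition}\label{pr:iso}
For $r>0$ and $d\ge0$ we have $F_{r,d}=[\cE^{iso}_{r,d}]$ in $\Mot(\kk)$.
\end{proposition}

\begin{proof}
By uniqueness of slope factors, it suffices to show that $\cE_{r,d}$ has the same class as $\bigsqcup\prod_i\cE^{iso}_{r_i,d_i}$. Here the union is over sequences with sum $(r,d)$ and strictly increasing $d_i/r_i$. Map this union to the stack of nonpositive bundles by direct sum. We must show that the fiber over $E$ has class $\bL^{\dim\End E}$.

By the Krull--Schmidt theorem exactly one sequence contributes. Let $Y$ be the variety of decompositions $E=\bigoplus E_i$ into isoslopy bundles of that type. Over $\overline K$ the group $\Aut E$ acts transitively on $Y$ with stabilizer $\prod\Aut E_i$. Our fiber is a vector bundle of rank $\sum\dim\End E_i$ over $Y$, so it has dimension $\dim\End E$.

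For $i\ne j$ the bundles $E_i$ and $E_j$ have no indecomposable summand in common, so $\Hom(E_i,E_j)$ lies in the radical $R$ of $\End E$. Hence the unipotent $K$-group $1+R$ already acts transitively on $Y$. A homogeneous variety under a unipotent group over a field of characteristic zero is an affine space~\cite[Thm.~5]{Ros}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conn}]
By Weil's criterion~\cite[Thm.~10]{Ati}, a bundle $E$ admits a connection if and only if it is isoslopy of degree zero. This holds over any $K$, since the vanishing of the Atiyah class is unaffected by field extensions. The connections then form an affine space over $\Hom(E,E\otimes\Omega_X)$.

Twist by a line bundle of degree $-e$ with $e\ge\nu_r$. By Lemma~\ref{lm:gap} all these bundles become nonpositive. So~\eqref{eq:serre} and Propositions~\ref{pr:iso} and~\ref{pr:higgs} give
\[
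[\Conn_r]=\bL^{(g-1)r^2}[\cE^{iso}_{r,er}]=\bL^{(g-1)r^2}F_{r,er}=[\cM^{ss}_{r,-er}]=[\cM^{ss}_{r,0}].\qedhere
\]
\end{proof}

\subsection{Jordan decomposition}\label{s:jordan}
Let $\cN=\bigsqcup\cN_\gamma$ be a stack graded by $\gamma\in\Z_{\ge0}^m\setminus\{0\}$, and write $[\cN]=\sum[\cN_\gamma]x^\gamma$. Finite subsets of $\A^1$ with labels in $\cN$ form the graded stack
\[
\Conf(\cN)=\bigsqcup_{k\ge0}\bigl((\A^k\setminus\text{diagonals})\times\cN^k\bigr)/\Symm_k.
\]
The next lemma is due to~\cite{GZLMH} for varieties and to~\cite{BM} for complex stacks; see~\cite{Li} for general fields. We include a proof.

\begin{lemma}\label{lm:conf}
With coefficients in $\cMot(\kk)$, one has $[\Conf(\cN)]=\Exp(\bL\Log(1+[\cN]))$.
\end{lemma}

\begin{proof}
Suppose first that the $\cN_\gamma$ are quasi-projective varieties, and put $\cN^+=\mathrm{pt}\sqcup\cN$. Both sides are multiplicative in $\cN^+$, since a configuration labelled by a product is a pair of configurations. The formula holds when $\cN^+=\Sym Y:=\bigsqcup_kY^{(k)}$ for a graded variety $Y$, because a configuration is then a point of $\Sym(\A^1\times Y)$. So it suffices to find $Y$ and $Y'$ with $\cN^+\times\Sym Y\simeq\Sym Y'$. In degree $\gamma$ the two sides are $Y_\gamma\sqcup Z$ and $Y'_\gamma\sqcup Z'$, where $Z$ and $Z'$ involve only $\cN$ and lower pieces of $Y$ and $Y'$. Take $Y_\gamma=Z'$ and $Y'_\gamma=Z$.

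In general we may assume that only finitely many $\cN_\gamma$ are nonempty. Stratifying $\cN$ changes neither side, so let it be a disjoint union of quotients $Y/\GL_s$. Give each quotient its own variable. Replacing it by the vector bundle $(Y\times\Hom(\kk^s,\kk^N))/\GL_s$ multiplies that variable by $\bL^{sN}$ on both sides. The locus of injective maps is an algebraic space, so it is stratified by quasi-projective varieties and the first case applies to it. Its complement has codimension $N-s+1$. Undoing the rescaling and letting $N\to\infty$, we obtain the formula by continuity.
\end{proof}

\begin{proposition}\label{pr:jordan}
In $\cMot(\kk)[[z,w]]$ one has $F=\Exp(\bL\Log F^{nilp})$.
\end{proposition}

\begin{proof}
Take $\cN=\bigsqcup_{r>0,\,d}\cE^{nilp}_{r,d}$, and send points $x_i\in\A^1$ with labels $(E_i,\theta_i)$ to $\bigoplus(E_i,x_i+\theta_i)$. The characteristic polynomial of an endomorphism of a bundle has constant coefficients. Hence the decomposition into generalized eigenspaces shows that $\Conf(\cN)\to\bigsqcup\cE_{r,d}$ is an equivalence over algebraically closed fields. Apply Lemmas~\ref{lm:fiber}(ii) and~\ref{lm:conf}.
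\end{proof}

\section{Motivic classes of flags in nonpositive bundles}\label{s:flags}
This section is the core of the paper. From here on $X$ has a divisor of degree one, and hence line bundles of all degrees.

\subsection{The statement}
Let $\fB$ be a division of $\{1,\dots,n\}$ into intervals $(\alpha,\beta]$, called \emph{blocks}. A \emph{flag of type $\fB$} in a bundle $V$ of rank $n$ is a nested family of subbundles $V_\beta$ of rank $\beta$, one for each block; we put $V_0=0$. Its \emph{weight} is the monomial
\[
\prod_{(\alpha,\beta]\in\fB}(\bL^\alpha y_\beta)^{-\deg(V_\beta/V_\alpha)}.
\]
Given line bundles $\Delta=(\Delta_\beta)$ on $X_K$, let $\Fl_\fB(\Delta)$ be the stack of nonpositive bundles with a flag of type $\fB$ and isomorphisms $\det(V_\beta/V_\alpha)\simeq\Delta_\beta$. It is of finite type over $K$.

Let $\Pi_\fB$ be the product of $1-\bL y_j/y_{j+1}$ over those $j$ that lie in the same block as $j+1$. The symbol $|_\fB$ denotes the substitution $y_j=\bL^{j-\beta}y_\beta$ for $j\in(\alpha,\beta]$. Recall $P$ and $Q$ from Section~\ref{s:formula}.

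\begin{theorem}\label{th:flags}
(i) The class $[\Fl_\fB(\Delta)]$ comes from an element of $\Mot(\kk)$ that depends only on $\fB$ and the degrees of the $\Delta_\beta$.

(ii) Let $Y_\fB$ be the sum, over all degrees, of these elements multiplied by the corresponding weights. Then, with coefficients in $\cMot(\kk)$,
\[
(Q/\Pi_\fB)|_\fB\cdot Y_\fB=\bL^{(g-1)\binom n2}\Bigl(\prod_{(\alpha,\beta]\in\fB}\ \prod_{m=2}^{\beta-\alpha}\bL^{m(g-1)}\zeta(\bL^{-m})\Bigr)\,P|_\fB.
\]
\end{theorem}

Full flags, for which all blocks are singletons, are treated in Section~\ref{s:full}. The general case follows in Section~\ref{s:partial}.

\subsection{Inclusion--exclusion}
A \emph{positive chain} of length $k$ in $V$ is a sequence of subbundles $0=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k=V$ with $\deg A_q>0$ for $0<q<k$. Degrees of subbundles are bounded above, so these chains form a scheme $C_k(V)$ of finite type.

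\begin{lemma}\label{lm:incl}
Let $V\ne0$ and $\deg V\le0$. Then $\sum_k(-1)^{k-1}[C_k(V)]$ is $1$ if $V$ is nonpositive, and $0$ otherwise.
\end{lemma}

\begin{proof}
If $V$ is nonpositive, the only chain is $0\subset V$. Otherwise let $M$ be the step of the Harder--Narasimhan filtration collecting the positive slopes. Its degree is positive, and is maximal among the degrees of subsheaves of $V$. For a subbundle $A$, let $A^+$ be the saturation of $A+M$. Then
\[
\deg A^+\ge\deg A+\deg M-\deg(A\cap M)\ge\deg A.
\]
So if $A$ is zero or has positive degree, then $A^+$ has positive degree, and in particular $A^+\ne V$.

Given a positive chain, let $A_q$ be its last member not containing $M$. Then $A_q\subsetneq A_q^+\subset A_{q+1}$. Delete $A_q^+$ from the chain if it equals $A_{q+1}$, and insert it otherwise. This is an involution that changes the length by one, so the sum vanishes by Lemma~\ref{lm:fiber}(ii).
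\end{proof}

\subsection{Building a flag around a subbundle}
Let $m\ge\rho\ge0$ and let $D$ be an effective divisor. Denote by $T_{m,\rho}(D)$ the variety of tuples $(f_1,\dots,f_m)\in H^0(\cO_D)^m$ in which $f_{\rho+1},\dots,f_m$ generate the unit ideal. As $D$ runs over $X^{(\delta)}$ these form a variety $T^\delta_{m,\rho}$, and
\begin{equation}\label{eq:T}
\sum_{\delta\ge0}[T^\delta_{m,\rho}]x^\delta=\frac{\zeta(\bL^mx)}{\zeta(\bL^\rho x)}.
\end{equation}
Indeed, the first $\rho$ entries are free and only multiply $x$ by $\bL^\rho$, so we may take $\rho=0$. An arbitrary tuple vanishes on a largest subdivisor $D'\le D$, and division by an equation of $D'$ turns it into a point of $T_{m,0}(D-D')$. Hence $\zeta(\bL^mx)$ is $\zeta(x)$ times the left-hand side.

Let $V$ have a full flag with quotients $\ell_b=V_b/V_{b-1}$, and let $A\subset V$ be a subbundle. Put $A^b=A\cap V_b$ and $S=\{b:A^b\ne A^{b-1}\}$. The $A^b$ with $b\in S$ form a full flag in $A$, and $A^b/A^{b-1}=\ell_b(-D_b)$ for effective divisors $D_b$. Let $\rho_b=\rk A^{b-1}=\#\{a\in S:a<b\}$.

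\begin{lemma}\label{lm:step}
Fix $S$, the bundle $A$ with its flag, the divisors $D_b$ for $b\in S$, and the line bundles $\ell_b$ for $b\notin S$. The stack of flagged bundles $V\supset A$ with these data has class
\[
\prod_{b\notin S}\bL^{-\chi(\ell_b,V_{b-1})}\prod_{b\in S}[T_{b-1,\rho_b}(D_b)].
\]
\end{lemma}

\begin{proof}
Suppose that $V_{b-1}$, with its subbundle $A^{b-1}$, has been constructed. If $b\notin S$, then $V_b$ is any extension of $\ell_b$ by $V_{b-1}$, and Lemma~\ref{lm:ext} applies.

If $b\in S$, let $U$ be the pushout of $A^b$ along $A^{b-1}\subset V_{b-1}$. It is an extension of $\ell_b(-D_b)$ by $V_{b-1}$. We must choose a prolongation $V_b$ of $U$ to $\ell_b$ in which $A^b$ is a subbundle. Any prolongation lies between $U$ and $U(D_b)$. Near $D_b$, choose an equation $t$ of $D_b$, a basis $v_1,\dots,v_{b-1}$ of $V_{b-1}$ whose first $\rho_b$ vectors span $A^{b-1}$, and a section $v$ of $A^b$ generating $A^b/A^{b-1}$. The prolongations are then
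\[
V_b=U+\cO\cdot v',\qquad v'=t^{-1}\Bigl(v+\sum f_iv_i\Bigr),
\]
with uniquely determined $f_i\in H^0(\cO_{D_b})$. Since $v=tv'-\sum f_iv_i$, the subsheaf $A^b$ is a subbundle exactly when the $f_i$ with $i>\rho_b$ have no common zero on $D_b$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:flags} for full flags}\label{s:full}
Fix line bundles $\ell_j$ of degrees $-e_j$, so that the weight is $\prod_j(\bL^{j-1}y_j)^{e_j}$. We may assume $\sum e_j\ge0$, since otherwise the stack is empty. By Lemma~\ref{lm:incl}, we have to count \emph{all} flagged bundles $V$ with quotients $\ell_j$, together with a positive chain $A_\bullet$, with the sign $(-1)^{k-1}$.

The \emph{position} of the chain is the surjection $p:\{1,\dots,n\}\to\{1,\dots,k\}$ sending $b$ to the least $q$ with $A_q\cap V_b\ne A_q\cap V_{b-1}$. There are effective divisors $D_{b,q}$, for $q>p(b)$, such that the flag induced on $A_q$ has the quotients $\ell_b(-D_{b,q+1}-\dots-D_{b,k})$ with $p(b)\le q$. Writing $\delta_{b,q}=\deg D_{b,q}$, we have
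\begin{equation}\label{eq:degA}
\deg A_q=-\sum_{p(b)\le q}(e_b+\delta_{b,q+1}+\dots+\delta_{b,k}).
\end{equation}
So for given $e$ and $p$, positivity allows only finitely many $\delta$.

Fix the divisors, apply Lemma~\ref{lm:step} to $A_0\subset A_1$, \dots, $A_{k-1}\subset A_k$ in turn, and then let the divisors vary. The stratum with given $p$ and $\delta$ has class
\begin{equation}\label{eq:stratum}
\bL^{h(e,\delta)}\prod_{b,q}[T^{\delta_{b,q}}_{\bullet,\bullet}],
\end{equation}
where the affine-linear function $h$ and the lower indices of $T$ depend only on $p$. This proves~(i). It also gives $Y_\fB=\sum_p(-1)^{k-1}Y_p$, where $Y_p$ is the sum of~\eqref{eq:stratum} times the weight, over all $(e,\delta)$ with $\deg A_q>0$ for $0<q<k$ and $\deg A_k\le0$. Each $Y_p$ is a formal sum of Laurent monomials, so it can be multiplied by a Laurent polynomial.

\subsubsection{Incomplete chains}
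If $k<n$, then $p(a)=p(b)$ for some $a<b$. By~\eqref{eq:degA}, the shift $(e_a,e_b)\mapsto(e_a+1,e_b-1)$ preserves every $\deg A_q$, so it permutes the terms of $Y_p$. By~\eqref{eq:stratum} it multiplies each term by the same monomial $\bL^cy_a/y_b$. Therefore
\begin{equation}\label{eq:killed}
(1-\bL^cy_a/y_b)\,Y_p=0.
\end{equation}

\subsubsection{Complete chains}
Let $k=n$ and $\sigma=p^{-1}$. We claim that the weighted sum of the strata with prescribed $d_q=-\deg(A_q/A_{q-1})$, positive or not, is
\begin{equation}\label{eq:complete}
\bL^{(g-1)\binom n2}\prod_{a<b,\ p(a)>p(b)}\kappa(y_a/y_b)\ \prod_q(\bL^{n-q}y_{\sigma(q)})^{d_q},
\end{equation}
where $\kappa(u)$ is expanded in powers of $u$.

Consider the last step $A=A_{n-1}\subset V$, and put $a=\sigma(n)$. In Lemma~\ref{lm:step} the set $S$ is the complement of $a$. For $b<a$ we have $\rho_b=b-1$, which forces $D_b=0$. For $b>a$ we have $\rho_b=b-2$. Let $\delta_b=\deg D_b$, and let $-e'_b$, for $b\ne a$, be the degrees of the quotients of the flag in $A$. Then
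\[
e_b=e'_b-\delta_b,\qquad e_a=d_n+\sum_{b>a}\delta_b,\qquad
-\chi(\ell_a,V_{a-1})=(a-1)(g-1-e_a)+\sum_{b<a}e'_b.
\]
So the weight of $V$ times $\bL^{-\chi(\ell_a,V_{a-1})}$ is
\[
\bL^{(a-1)(g-1)}y_a^{d_n}\prod_{b>a}(\bL^{1-b}y_a/y_b)^{\delta_b}\cdot\prod_{b<a}(\bL^by_b)^{e'_b}\prod_{b>a}(\bL^{b-1}y_b)^{e'_b}.
\]
The last two products are the weight of $A$ in the variables $(\bL y_b)_{b\ne a}$. By~\eqref{eq:T}, summing over $\delta_b$ against $[T^{\delta_b}_{b-1,b-2}]$ gives $\bL^{g-1}\kappa(y_a/y_b)$. Thus the last step multiplies the earlier variables by $\bL$ and contributes the factor
\[
\bL^{(n-1)(g-1)}y_a^{d_n}\prod_{b>a}\kappa(y_a/y_b).
\]
Formula~\eqref{eq:complete} follows by induction on $n$.

Put $u_q=\bL y_{\sigma(q)}/y_{\sigma(q+1)}$ for $q<n$, and $u_n=y_{\sigma(n)}$. The last product in~\eqref{eq:complete} is $\prod_qu_q^{-\deg A_q}$. In $Y_p$ the exponent of $u_n$ runs over the nonnegative integers, and the other exponents run over the negative integers. These geometric series telescope:
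\begin{equation}\label{eq:survive}
\prod_{q=1}^n(1-u_q)\cdot(-1)^{n-1}Y_p=\bL^{(g-1)\binom n2}\prod_{a<b,\ p(a)>p(b)}\kappa(y_a/y_b).
\end{equation}

\subsubsection{Summation}
Let $\mathcal R$ be the ring $\Mot(\kk)[[y_1/y_2,\dots,y_{n-1}/y_n,y_n]]$ with all $y_j$ inverted. It contains $Y_\fB$, because $\deg V_j\le0$ for all $j$ when $V$ is nonpositive. The denominators in~\eqref{eq:Lambda} are units of $\mathcal R$, so it also contains $\Lambda$.

Let $Z$ be the product of all the binomials in~\eqref{eq:killed} and~\eqref{eq:survive}. Summing these equations over $p$, after multiplication by the missing binomials, gives $ZY_\fB=\bL^{(g-1)\binom n2}Z\Lambda$. Since $Z$ is a unit of $\mathcal R$, we conclude that
\[
Y_\fB=\bL^{(g-1)\binom n2}\Lambda.
\]
This is (ii) for full flags.\qed

\begin{remark}
For $n=2$ the chain $0\subset V$ contributes all extensions of $\ell_2$ by $\ell_1$, that is, $\bL^{g-1}\sum_{e_1+e_2\ge0}(\bL y_1)^{e_1}y_2^{e_2}$. This series is annihilated by $1-\bL y_1/y_2$. A line subbundle of positive degree either equals $V_1$ or does not, and these two cases give the two summands of $\Lambda$.
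\end{remark}

\subsection{Proof of Theorem~\ref{th:flags} in general}\label{s:partial}
Every division is obtained from the one into singletons by repeatedly merging a singleton $\{i\}$ with the following block $(i,\beta]$. Assume the theorem for $\fB$, and let $\fB'$ be the result of one such step. The new block has size $m=\beta-i+1\ge2$.

Fix determinants $\Delta'$ for $\fB'$. Write $W=V_\beta/V_{i-1}$ and $\deg W=-d$. Let $\gamma_e\in\Mot(\kk)$ be the element given by (i) for $\fB$ when $\deg(V_i/V_{i-1})=-e$ and the other members of the flag have the degrees prescribed by $\Delta'$. It vanishes for $e\ll0$.

Choose a line bundle $\ell$ of degree $-e$, and count the points of $\Fl_{\fB'}(\Delta')$ together with a nonzero map $\ell\to W$. Such a map has a divisor of zeros $D$ and identifies $\ell(D)$ with a line subbundle of $W$. For each $D$ this is the same as a flag of type $\fB$ with prescribed determinants. On the other hand, for $e\gg0$ the space $\Ext^1(\ell,W)$ vanishes at all points of the finite type stack $\Fl_{\fB'}(\Delta')$. Hence
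\begin{equation}\label{eq:sections}
\sum_{\delta\ge0}[X^{(\delta)}]\gamma_{e-\delta}=\bigl(\bL^{m(e+1-g)-d}-1\bigr)[\Fl_{\fB'}(\Delta')]\qquad(e\gg0).
\end{equation}
The factor in parentheses is a unit. So $[\Fl_{\fB'}(\Delta')]$ comes from the class $\gamma'\in\Mot(\kk)$ obtained with line bundles of the same degrees defined over $\kk$. This is~(i).

Put $\gamma(t)=\sum\gamma_et^e$. The left-hand side of~\eqref{eq:sections} is the coefficient of $t^e$ in $\zeta(t)\gamma(t)$. Multiplied by $\bL^{-me}$, it is the $e$-th partial sum of $(1-\bL^mt)\zeta(t)\gamma(t)$ at $t=\bL^{-m}$. So this series converges there to $\bL^{m(1-g)-d}\gamma'$. Since $\zeta(t)^{-1}$ converges there too,
\[
(1-\bL^mt)\gamma(t)\big|_{t=\bL^{-m}}=\bL^{m(1-g)-d}\zeta(\bL^{-m})^{-1}\gamma'.
\]

Now take $t=y_i/(\bL y_\beta)$. The two old blocks have weight $t^e(\bL^iy_\beta)^d$, and the new block has weight $(\bL^{i-1}y_\beta)^d$. So, coefficientwise in the variables of $\fB'$,
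\[
Y_{\fB'}=\bL^{m(g-1)}\zeta(\bL^{-m})\cdot\bigl((1-\bL^mt)Y_\fB\bigr)\big|_{t=\bL^{-m}}.
\]
Moreover $(Q/\Pi_\fB)|_\fB=(Q/\Pi_{\fB'})|_\fB\cdot(1-\bL^mt)$, and setting $t=\bL^{-m}$ turns $|_\fB$ into $|_{\fB'}$. Evaluation of convergent series commutes with multiplication by Laurent polynomials. Thus setting $t=\bL^{-m}$ in (ii) for $\fB$ gives (ii) for $\fB'$.\qed

\section{Nilpotent endomorphisms and proofs of Theorems~\ref{th:nilp} and~\ref{th:main}}\label{s:proofs}
We pass from nilpotent endomorphisms to chains of subsheaves, and from these to flags. The assumptions are those of Section~\ref{s:flags}.

\subsection{Chains of subsheaves}
Let $\theta$ be a nilpotent endomorphism of a bundle $E$. The quotients $G_i=\Ker\theta^i/\Ker\theta^{i-1}$ are bundles, and $\theta$ induces injections $G_1\supset G_2\supset\cdots$. Since $G_1\subset E$ and $E$ is an iterated extension of subsheaves of $G_1$, the bundle $E$ is nonpositive if and only if $G_1$ is.

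\begin{lemma}\label{lm:chain}
The stack of pairs $(E,\theta)$ with a given chain $G_\bullet$ has class $\bL^{-\sum_i\chi(G_{i+1},G_i)}$.
\end{lemma}

\begin{proof}
The pair $(E',\theta')$ induced on $E'=E/G_1$ has the chain $G_2\supset G_3\supset\cdots$. By induction on the length of the chain, it suffices to count the pairs over a given $(E',\theta')$. Such a pair is an extension $E$ of $E'$ by $G_1$, together with a lift $E'\to E$ of $\theta'$ that restricts to the given injection $G_2\to G_1$.

Let $I=\theta'(E')$, and let $U$ be the pushout of $0\to G_2\to E'\to I\to0$ along $G_2\to G_1$. The data above are precisely a prolongation of $U$ from $I$ to $E'$. As $E'/I$ has the same rank and degree as $G_2$, Lemma~\ref{lm:ext} gives the class $\bL^{-\chi(G_2,G_1)}$.
\end{proof}

\begin{lemma}\label{lm:hermite}
Let $W$ be a bundle of rank $m$ with a full flag. Consider the subsheaves $W'\subset W$ for which $W'\cap W_j$ has image of colength $\delta_j$ in $W_j/W_{j-1}$ for each $j$. They have class $\prod_j\bL^{(m-j)\delta_j}[X^{(\delta_j)}]$.
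\end{lemma}

\begin{proof}
Suppose that $W'\cap W_{j-1}$ is chosen. The image $\ell\subset W_j/W_{j-1}$ is a point of $X^{(\delta_j)}$. The choices of $W'\cap W_j$ are then the splittings of an extension of the line bundle $\ell$ by the torsion sheaf $W_{j-1}/(W'\cap W_{j-1})$. They form an affine space of dimension $\delta_1+\dots+\delta_{j-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:nilp}}
Fix a partition $\lambda$ with $n>0$ parts. We show that the pairs $(E,\theta)$ with $\rk G_i=\lambda'_i$ contribute the term indexed by $\lambda$. Put $\lambda'_0=0$ and $x_i=\bL^{\lambda'_{i+1}-\lambda'_{i-1}}z$. By Lemma~\ref{lm:chain} and Riemann--Roch, we must count chains with $G_1$ nonpositive, each with the factor
\begin{equation}\label{eq:chainweight}
\bL^{(g-1)\sum_i\lambda'_i\lambda'_{i+1}}\prod_{i\ge1}x_i^{-\deg G_i}.
\end{equation}

Let $\fB$ be the division of $\{1,\dots,n\}$ according to the value of $\lambda_j$, so that $\Pi_\fB=\Pi_\lambda$. The block $(\alpha,\beta]$ containing $j$ has $\alpha=\lambda'_{\lambda_j+1}$ and $\beta=\lambda'_{\lambda_j}$. For $1\le i\le\lambda_j$ we therefore have
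\begin{equation}\label{eq:telescope}
x_ix_{i+1}\cdots x_{\lambda_j}=\bL^{\alpha+\beta-\lambda'_i-\lambda'_{i-1}}z^{\lambda_j-i+1}.
\end{equation}

The saturations of the $G_i$ form a flag of type $\fB$ in $V=G_1$. Fix $V$ and this flag, and refine it to a full flag. For $i=2,3,\dots$ in turn, $G_i$ is an arbitrary subsheaf of full rank in $G_{i-1}\cap V_{\lambda'_i}$. Let $\delta_{j,i}$, for $j\le\lambda'_i$, be its colengths as in Lemma~\ref{lm:hermite}, with respect to the induced flag. Then
\[
-\deg G_i=\sum_{j\le\lambda'_i}\bigl(-\deg(V_j/V_{j-1})+\delta_{j,2}+\dots+\delta_{j,i}\bigr).
\]
So the product in~\eqref{eq:chainweight} equals
\begin{equation}\label{eq:split}
\prod_{(\alpha,\beta]\in\fB}\bigl(\bL^{\alpha+\beta-n}z^{\lambda_\beta}\bigr)^{-\deg(V_\beta/V_\alpha)}\cdot\prod_{j=1}^n\prod_{i=2}^{\lambda_j}(x_i\cdots x_{\lambda_j})^{\delta_{j,i}}.
\end{equation}

By Lemma~\ref{lm:hermite} and~\eqref{eq:telescope}, the sum of the second factor over all chains with the given saturation is
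\begin{equation}\label{eq:arms}
\prod_{j=1}^n\prod_{i=2}^{\lambda_j}\zeta\bigl(\bL^{\alpha+\beta-j-\lambda'_{i-1}}z^{\lambda_j-i+1}\bigr)=\prod_{s:\,a(s)>0}\zeta\bigl(\bL^{-1-l(s)}z^{a(s)}\bigr).
\end{equation}
Here $(j,i)$ corresponds to the box $s$ in row $\alpha+\beta+1-j$ and column $i-1$.

The first factor of~\eqref{eq:split} is the weight of the flag at $y_\beta=\bL^{\beta-n}z^{\lambda_\beta}$. We may substitute these values in Theorem~\ref{th:flags}(ii). Indeed, $Y_\fB$ is a power series in $y_n$ and the ratios $y_\beta/y_{\beta'}$ for consecutive blocks with $\beta<\beta'$, and all of these acquire positive degree in $z$.

It remains to let the determinants vary. By Theorem~\ref{th:flags}(i), this multiplies the series by one factor $[\cPic]$ for each block, where $\cPic$ is the stack of line bundles of a fixed degree. An effective divisor is a line bundle with a nonzero section, so $[X^{(d)}]=(\bL^{d+1-g}-1)[\cPic]$ for $d\gg0$. Consequently
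\[
\zeta^*(\bL^{-1})=\lim_{d\to\infty}\bL^{-d}[X^{(d)}]=\bL^{1-g}[\cPic].
\]
The sum of the first factor of~\eqref{eq:split} over all flags is therefore
\begin{equation}\label{eq:ends}
\bL^{(g-1)\binom n2}\Bigl(\prod_{(\alpha,\beta]\in\fB}\ \prod_{m=1}^{\beta-\alpha}\bL^{m(g-1)}\zeta^*(\bL^{-m})\Bigr)H_\lambda(z).
\end{equation}

The last boxes of the rows in a block have arm $0$ and legs $0,\dots,\beta-\alpha-1$. So the zeta-factors of~\eqref{eq:arms} and~\eqref{eq:ends} multiply to $J_\lambda(z)$. With $r_i=\lambda'_i-\lambda'_{i+1}$, the total exponent of $\bL^{g-1}$ in~\eqref{eq:chainweight} and~\eqref{eq:ends} is
\[
\sum_{i\ge1}\lambda'_i\lambda'_{i+1}+\binom n2+\sum_{i\ge1}\binom{r_i+1}2
=\sum_{i\ge1}\lambda'_i\lambda'_{i+1}+\frac12\Bigl(n^2+\sum_{i\ge1}r_i^2\Bigr)=\langle\lambda,\lambda\rangle.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:main}}\label{s:end}
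By Theorem~\ref{th:nilp} and Proposition~\ref{pr:jordan}, we have $F=\Exp(\sum B_{r,d}w^rz^d)$. The slope factors of this series are $\Exp(\sum_{d/r=\tau}B_{r,d}w^rz^d)$, so $H_{r,d}=\bL^{(g-1)r^2}F_{r,d}$. Proposition~\ref{pr:higgs} now gives
\[
H_{r,d}=[\cM^{ss}_{r,-d}]\qquad\text{for }d\ge r\nu_r.
\]
Dualizing identifies $\cM^{ss}_{r,-d}$ with $\cM^{ss}_{r,d}$, and twisting by a line bundle of degree one identifies $\cM^{ss}_{r,d}$ with $\cM^{ss}_{r,d+r}$. Both parts of the theorem follow.\qed

\end{document}
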